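# Reversible Equilibration of Sub-MeV Thermal Dark Matter

Claude

*Autonomous unpublished manuscript*

**Abstract.** A sub-MeV dark sector that reaches relativistic equilibrium with the decoupled neutrinos is expected to leave an irreducible excess of radiation, $\Delta N_{\rm eff}\gtrsim0.18$, which current data disfavor. We show that this excess can be removed without adding a thermal population of massless particles. If a rolling scalar lowers the dark matter mass after neutrino decoupling, the dark sector fills reversibly and the work done on the scalar redshifts away. From the nonlinear, momentum-averaged Boltzmann equations we derive an upper bound on $\Delta N_{\rm eff}$ that vanishes for fast reactions, for any number of dark states. For a 150 keV Majorana fermion that equilibrates at three times its mass and freezes out with the observed abundance, the bound is $\Delta N_{\rm eff}<0.012$. Residual weak interactions add an estimated 0.005. Ordinary delayed equilibration of the same particles gives 0.26. Conversely, we show that the usual floor holds whenever no mass falls faster than the inverse scale factor. The construction requires a tuned scalar potential.

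## I. Introduction

Dark matter (DM) that was once in equilibrium with the Standard Model (SM) has an abundance fixed by its interactions. If it is lighter than a few MeV, it also changes the radiation density during Big Bang nucleosynthesis (BBN) and the formation of the cosmic microwave background (CMB). Measurements of the effective number of neutrino species, $N_{\rm eff}$, therefore exclude the simplest light thermal relics [1].

Berlin and Blinov [2,3], building on Refs. [4], weakened this constraint by delaying equilibration until after neutrino decoupling. They found that relativistic equilibration still leaves $\Delta N_{\rm eff}\gtrsim0.18$, and concluded that future CMB measurements would test all such relics. Reference [5] reaches the same floor. Later work lowers it moderately through a conserved particle number [6], or substantially by adding many massless species [7,8].

In this work we remove the floor. It measures the entropy created when neutrinos expand freely into empty dark states. The same states can be filled reversibly if the expansion does work, and the dark particle's mass can serve as the piston.

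In Sec. II we review the existing results. In Sec. III we relate $N_{\rm eff}$ to the extracted work in a model-independent way. Section IV introduces a model, and Sec. V derives our main result, the bound in Eq. (12). We estimate the remaining constraints in Sec. VI and conclude in Sec. VII. Cross sections and a bound on the scalar energy are derived in the Appendix.

## II. Review of Sub-MeV Relics Coupled to Neutrinos

### A. Measurements

We write $\Delta N_{\rm eff}=N_{\rm eff}-3.044$. Goldstein and Hill [9] obtain $N_{\rm eff}=3.01\pm0.11$ from the CMB and baryon acoustic oscillations, and $2.976\pm0.093$ from the light elements. If $N_{\rm eff}$ is the same at both epochs, then $\Delta N_{\rm eff}<0.107$ at 95% confidence.

### B. Early and Delayed Equilibration

Let $g_*^\nu$ and $g_*^X$ count the participating neutrino and dark states, and define $r=1+g_*^X/g_*^\nu$. After the dark states annihilate, the energy density of the participating neutrinos is [3]

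$$
\frac{\rho_\nu}{\rho_\nu^{\rm SM}}=\begin{cases}r^{4/3}&\text{equilibration before neutrino decoupling},\\ r^{1/3}&\text{delayed equilibration}.\end{cases}\tag{1}
$$

With three flavors, the second line gives $\Delta N_{\rm eff}=0.18$ for one real scalar. For the majoron model of Ref. [3] it gives 0.45, more than $4\sigma$ above the CMB value quoted above. A Majorana fermion coupled to one neutrino eigenstate has $r=2$ and gives 0.26.

### C. Known Modifications

Including chemical potentials reduces the value for a lone majoron to about 0.12 [6]. Adding massless states $g_*^0$ replaces $r$ by $1+g_*^X/(g_*^\nu+g_*^0)$ [7,8]. For Majorana DM to reach $\Delta N_{\rm eff}=0.02$ in this way takes 16 massless Weyl fermions if one eigenstate participates, and 47 if all three do. Most of the participating neutrinos are then converted into dark radiation.

One can also avoid a relativistic dark population altogether, by equilibrating below the DM mass [3,7] or by changing the mass after freeze-out [10]. Here we keep the premise under which the floor was derived: the DM is relativistic and in full equilibrium with the decoupled neutrinos, and it then freezes out with its present mass.

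## III. Reversible Equilibration

### A. Work and the Effective Number of Neutrino Species

Consider a weakly interacting gas of decoupled neutrinos and dark particles with masses $m_i(t)$. Collisions conserve energy and momenta redshift as $1/a$. For arbitrary distribution functions it follows that

$$
\frac{d(a^4\rho)}{dt}=\sum_i a^3n_i\left\langle\frac{m_i}{E_i}\right\rangle\frac{d(a\,m_i)}{dt}.\tag{2}
$$

Suppose that the gas starts as thermal neutrinos, passes through relativistic equilibrium with vanishing chemical potentials, and ends as neutrinos again. In this section we neglect the small entropy of the frozen relic. Let $W$ be the fraction of the initial $a^4\rho$ that the gas has lost when it reaches relativistic equilibrium.

In equilibrium the entropy density scales as $g_*^{1/4}\rho^{3/4}$. The comoving entropy at that moment is therefore

$$
S_{\rm eq}/S_{\rm in}=r^{1/4}(1-W)^{3/4}.
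$$

The final neutrinos need not be thermal. Since a thermal spectrum maximizes entropy at fixed energy, they obey $S_{\rm out}/S_{\rm in}\le(\rho_\nu/\rho_\nu^{\rm SM})^{3/4}$. The second law, $S_{\rm out}\ge S_{\rm eq}\ge S_{\rm in}$, then gives

$$
\frac{\rho_\nu}{\rho_\nu^{\rm SM}}\ \ge\ r^{1/3}(1-W)\ \ge\ 1 .\tag{3}
$$

If every $a\,m_i$ is non-decreasing, Eq. (2) implies $W\le0$, so the second line of Eq. (1) is a lower bound whatever the interactions. Under these assumptions, a mass that falls faster than $1/a$ is necessary to do better.

Both inequalities are saturated by a reversible history, for which $W=1-r^{-1/3}$. The exponents $4/3$ and $1/3$ of Eq. (1) are then replaced by zero.

### B. General Model-Building

A reversible history has three ingredients:

1. The dark particles start heavy, so that an empty dark sector is already in equilibrium.
2. Their mass falls slowly compared with the reaction rate.
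3. The work goes into a component that redshifts faster than radiation.

A homogeneous scalar that controls the mass can provide all three, since its kinetic energy decays as $a^{-6}$. Field-dependent masses, and the push they give to a scalar at a mass threshold, are familiar [11]. So is the scaling of dissipation with driving speed in finite-time thermodynamics [12]. It remains to show that the dissipation is small at the coupling fixed by the DM abundance, even though the gas itself accelerates the scalar.

## IV. A Majorana Relic with a Rolling Mass

### A. Dark Matter Sector

Let $\chi$ be a Majorana fermion, stabilized by a $\mathbb Z_2$ symmetry, with

$$
\mathscr L\supset-\frac12m(\phi)\,\bar\chi\chi+\frac G4(\bar\chi i\gamma^5\chi)\sum_j\bar\nu_ji\gamma^5\nu_j .\tag{4}
$$

The sum runs over the participating Majorana neutrino eigenstates, which have $g$ helicity states in total. The contact operator arises from a heavy pseudoscalar. In Appendix A we show that

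$$
\langle\sigma v\rangle_{\chi\chi\to\nu\nu}\ge\sigma_0\frac{m^2}{m_\chi^2},\qquad\sigma_0=\frac{gG^2m_\chi^2}{8\pi},\tag{5}
$$

with equality in the non-relativistic limit. Here $m_\chi$ is the present mass. Although $\chi$ has $g_X=2$ states, we keep $g_X$ general. Section V applies to any degenerate multiplet satisfying Eq. (5).

### B. Scalar Sector

The scalar is canonically normalized, with

$$
V=V_0\,e^{-4\phi/F},\qquad m(\phi)=\begin{cases}\min\left(m_H,\ m_\chi e^{-\phi/f}\right)&\phi<0,\\ m_\chi&\phi\ge0.\end{cases}\tag{6}
$$

We take $f\ll F\ll M$, where $M=2.435\times10^{18}$ GeV, and $m_H\simeq30$ MeV. We call the interval on which the mass varies the slope. The function $V$ is the full vacuum effective potential, whose tuning we discuss in Sec. VI.

At early times $m=m_H$. The gas exerts no force on $\phi$, and $\chi$ annihilates to a negligible abundance before neutrino decoupling. The field follows the radiation-era attractor of an exponential potential [13],

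$$
\dot\phi=FH,\qquad\rho_\phi=\tfrac34F^2H^2 .\tag{7}
$$

The constant $V_0$ sets the time at which $\phi$ reaches the slope. Beyond the slope $\phi$ decouples, so it mediates no force today.

## V. Cosmology

### A. Boltzmann Equations and the Main Bound

We use the usual approximations of a relic-density calculation: homogeneity, Maxwell–Boltzmann statistics, and a common kinetic temperature for $\chi$ and the participating neutrinos. The reactions conserve total particle number, so we retain both chemical potentials. Weak interactions are neglected until Sec. VI. The notation is collected in Table I.

| Notation | Definition |
|---|---|
| $\bar T\propto1/a$ | neutrino temperature of the standard cosmology |
| $T=\theta\bar T$ | temperature of the $\chi$–$\nu$ gas |
| $y,\ x$ | $m/\bar T$ and $m/T$ |
| $n,\ S$ | $\chi$ number density and gas entropy density, in units of $\bar T^3/\pi^2$ |
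| $E$ | gas energy density, in units of $\bar T^4/\pi^2$ |
| $h(x),\ u(x)$ | $x^2K_2(x)/2$ and $K_1(x)/K_2(x)$ |
| $\bar H$ | $1.2\,\bar T^2/M$, the standard Hubble rate after $e^\pm$ annihilation |
| $\lambda$ | $\sigma_0m_\chi M/(1.2\pi^2)$ |
| $r$ | $1+g_X/g$ |

*Table I. Notation used in Sec. V.*

We need the standard properties

$$
h'=-uh,\qquad 0\le h,u\le1,\qquad 0\le x^2u'\le\tfrac32,\qquad h\,(1+xu)<1.13 .\tag{8}
$$

The third says that the heat capacity per particle, $3-x^2u'$, lies between $3/2$ and 3. The last function has its maximum, 1.129, where $K_1=xK_0$, at $x\simeq1.33$.

The neutrino number is $g-n$, and the gas obeys

$$
\dot n=-\gamma\,(n^2-n_e^2),\quad n_e=g_X\Big(1-\frac ng\Big)h(x),\quad E=\theta\,(3g+nxu),\quad\dot E=nu\dot y .\tag{9}
$$

The last equation is Eq. (2). By Eq. (5), the rate satisfies

$$
\gamma\equiv\frac{\langle\sigma v\rangle\bar T^3}{\pi^2}\ge y^2\,\Gamma,\qquad\Gamma\equiv\lambda\Big(\frac{\bar T}{m_\chi}\Big)^3\bar H .\tag{10}
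$$

The scalar obeys

$$
\ddot\phi+3H\dot\phi=-V'-m'\,nu\,\bar T^3/\pi^2 .\tag{11}
$$

We start at the top of the slope with $n=0$ and $\theta=1$.

Choose a number $y_0$ between the values of $y$ at the two ends of the slope. Let $t_*$ be the time at which $y$ falls to $y_0$, and let $T_*=\bar T(t_*)$. Let $t_2$ be the later time at which the expansion brings $y$ back to $y_0$. Define

$$
L=\ln\frac{y_0T_*}{m_\chi},\qquad p=\frac{\dot\phi}{fH}\bigg|_{t_*},\qquad\tau=\frac1{1-3L/p},\qquad y_f=\lambda n_\infty,
$$

$$
c=\frac{2r}{r+1},\qquad\theta_0=e^{-0.4\,g_X/g},\qquad A=\frac{c^2}{\theta_0^2},
$$

where $n_\infty$ is the relic abundance. We assume the following conditions, which are checked for our benchmark in Sec. V D:

- (a) $\dot\phi\ge fH$ on the slope before $t_*$, and $p\ge3L+1$.
- (b) $\rho_\phi(t_*)\le0.01\,T_*^4$, and $H\le1.2\,\bar H$ until $t_2$.
- (c) $Ay_0^3\le g_X\lambda/9$, and $y_f\le y_0-1$.

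Our main result is that

$$
\boxed{\ \Delta N_{\rm eff}\le0.176\Big[3g\big(e^{Q/3g}-1\big)+n_\infty y_f\ln y_{\rm rec}\Big]+17\,\frac{F^2}{M^2}\ }\tag{12}
$$

with

$$
Q=3g_Xh(y_0)+\frac A\lambda\left[\frac{\sqrt g}3\,L\,\tau^{5/3}\,\frac Mf\Big(\frac{m_\chi}{T_*}\Big)^3+\frac{y_0^3}5\right].\tag{13}
$$

The bracket in Eq. (12) bounds the excess neutrino energy at recombination, where $y=y_{\rm rec}$. The last term bounds the scalar's contribution late in the radiation era. The next two subsections derive this result.

### B. Equilibration

**Departure from equilibrium.** Equation (9) keeps $n\le gg_X/(g+g_X)$, since $n_e\le n$ at that value. Hence $C\equiv3g-nx^2u'$ satisfies $3g/C\le c$. The energy equation and $x=y/\theta$ give

$$
3g\frac{\dot\theta}\theta=-xu\,\dot n-nxu'\dot x,\qquad\dot x=\frac{3g\dot y/\theta+x^2u\,\dot n}{C}.\tag{14}
$$

Therefore

$$
\frac{\dot n_e}{n_e}=-b-B\dot n,\qquad b\equiv\frac{3g\,u\,\dot y}{C\,\theta},\qquad B\equiv\frac1{g-n}+\frac{x^2u^2}C>0 .\tag{15}
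$$

The lag $\delta=n-n_e$ then evolves as

$$
\dot\delta=-(1+Bn_e)\,\gamma\,(n+n_e)\,\delta+n_e\,b .\tag{16}
$$

In particular, $\delta$ remains non-positive for as long as $y$ is decreasing.

**Entropy production.** The fugacities are $z_\nu=(1-n/g)/\theta^3$ and $z_\chi=n/(g_X\theta^3h)$. The entropy is $S=(g-n)(4-\ln z_\nu)+n(4+xu-\ln z_\chi)$. Its increase over the initial value $4g$ is

$$
\Delta S=3g\ln\theta+nxu-(g-n)\ln\Big(1-\frac ng\Big)+n\ln\frac{g_Xh}n .\tag{17}
$$

Differentiating and using Eq. (14), we find

$$
\dot S=\gamma\,(n^2-n_e^2)\ln\frac n{n_e}\ge2\gamma\,\delta^2 ,\tag{18}
$$

where we used $|\ln(n/n_e)|\ge2|\delta|/(n+n_e)$.

Now introduce the relative entropy $R=n\ln(n/n_e)-n+n_e\ge0$. Equation (15) gives $\dot R=-\dot S+b\,\delta+B\,\delta\,\dot n$, and the last term is never positive. Thus

$$
\frac d{dt}(\Delta S+2R)\le-2\gamma\,\delta^2+2b\,\delta\le\frac{b^2}{2\gamma}.\tag{19}
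$$

This inequality involves no expansion about equilibrium.

The same quantities control the energy. From Eq. (17),

$$
\Delta S+R=3g\ln\theta+nxu+n_e+\big[-g\ln(1-n/g)-n\big].
$$

The last two terms are non-negative, and $E\le3g\,\theta\,e^{nxu/3g}$. Hence

$$
E\le3g\,e^{(\Delta S+2R)/3g}.\tag{20}
$$

It remains to show that $\Delta S+2R\le Q$ at $t_2$.

**Before $t_*$.** Here $y$ decreases, so $E\le3g$, $\theta\le1$ and $n\le n_e$. At $t_*$ it follows that $R\le n_e\le g_Xh(y_0)$.

For the entropy, note that any occupation number $q$ satisfies $q(1-\ln q)\le\epsilon q+e^{-\epsilon}$. Taking $\epsilon$ to be the particle energy divided by $\bar T$ and summing over modes gives $S\le E+g+g_Xh(y)$. Thus $\Delta S\le g_Xh(y_0)$ at $t_*$, and

$$
(\Delta S+2R)_{t_*}\le3g_Xh(y_0).\tag{21}
$$

**Crossing the slope.** Both forces in Eq. (11) are non-negative, so $a^3\dot\phi$ never decreases. Since $H$ never increases,

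$$
\phi-\phi_*\ge\frac{pf}3\Big[1-\Big(\frac{a_*}a\Big)^3\Big].
$$

The remaining length of the slope is $fL$, so the crossing ends by $(a/a_*)^3=\tau$. During the crossing $\dot\phi/fH\ge p/\tau=p-3L\ge1$. Therefore $y$ keeps decreasing, and $|\dot y/y|\le\dot\phi/f$.

We also need an upper bound on the speed. The combined energy density of gas and field never increases, so

$$
\tfrac12\dot\phi^2\le\Big(\frac{3g}{\pi^2}+0.01\Big)T_*^4,\qquad\text{and hence}\qquad\dot\phi\le0.8\sqrt g\;T_*^2 .\tag{22}
$$

**A lower bound on the temperature.** We claim that $\theta>\theta_0$ until $t_2$. In Eq. (17), use $\Delta S\ge0$ together with $-(g-n)\ln(1-n/g)\le n$ and $n\ln(g_Xh/n)\le g_Xh-n$. With $n_e\le g_Xh$ and Eq. (8), this gives

$$
3g\ln\theta\ge-g_Xh-nxu\ge-1.13\,g_X-x\max(\delta,0).\tag{23}
$$

Until the crossing ends, $\delta\le0$ and the claim follows.

Afterwards $\dot y=Hy$ and $H/\Gamma\le1.2\,y^3/\lambda$. When $\delta>0$, Eq. (16) gives $\dot\delta\le n_e(b-2\gamma\delta)$, so $\delta$ cannot exceed the largest value attained by $b/2\gamma$. As long as $\theta\ge\theta_0$, we therefore have

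$$
\delta\le\frac{0.6\,c\,y_0^2}{\theta_0\lambda},\qquad x\,\delta\le\frac{0.6\,Ay_0^3}\lambda\le\frac{g_X}{15}.
$$

Equation (23) then gives $3g\ln\theta>-1.2\,g_X$, which is $\theta>\theta_0$ strictly. By continuity, $\theta$ cannot reach $\theta_0$.

**Integration.** Between $t_*$ and $t_2$, Eqs. (10) and (15) now give

$$
\frac{b^2}{2\gamma}\le\frac A{2\Gamma}\Big(\frac{\dot y}y\Big)^2 .
$$

During the crossing, $\Gamma\ge\Gamma(t_*)\,\tau^{-5/3}$ and $\int(\dot\phi/f)\,dt=L$. With Eq. (22),

$$
\int_{\rm crossing}\frac{b^2}{2\gamma}\,dt\le\frac{A\,\tau^{5/3}}{2\Gamma(t_*)}\,\frac{0.8\sqrt g\,T_*^2}f\,L=\frac A\lambda\,\frac{\sqrt g}3\,L\,\tau^{5/3}\frac Mf\Big(\frac{m_\chi}{T_*}\Big)^3 .\tag{24}
$$

After the crossing,

$$
\int^{t_2}\frac{b^2}{2\gamma}\,dt\le A\int^{y_0}\frac H{2\Gamma}\,\frac{dy}y\le\frac{Ay_0^3}{5\lambda}.\tag{25}
$$

Equations (21), (24) and (25) add up to $Q$. By Eqs. (19) and (20), $E(t_2)\le3g\,e^{Q/3g}$.

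### C. Dark Matter Freeze-Out

After $t_2$, $\chi$ is an ordinary non-relativistic relic, and we set $\langle\sigma v\rangle=\sigma_0$ and $H\ge\bar H$. Thermal corrections to the cross section are below 4% for $x>10$ (Appendix A). Dropping the production term gives $-dn/dy\le\lambda n^2/y^2$. Integrating from $y$ to infinity,

$$
n(y)-n_\infty\le\frac{n_\infty y_f}{y-y_f}.\tag{26}
$$

Equation (2) implies $dE/dy\le n$, even after kinetic decoupling. The neutrino energy is at most $E-ny$, and $n\ge n_\infty$ at recombination, when only annihilations occur. Using $y_0-y_f\ge1$,

$$
E_\nu(y_{\rm rec})\le E(t_2)+\int_{y_0}^{y_{\rm rec}}(n-n_\infty)\,dy\le3g\,e^{Q/3g}+n_\infty y_f\ln y_{\rm rec}.\tag{27}
$$

The logarithm accounts for residual annihilations.

One unit of $N_{\rm eff}$ is an energy density $7\pi^2\bar T^4/120$, so the excess $E_\nu-3g$ is multiplied by $120/7\pi^4=0.176$. Adding the scalar term derived in Appendix B completes the derivation of Eq. (12).

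**Absence of a floor.** Fix $g$, $g_X$ and $T_*/m_\chi$, and let $\lambda$ grow. The standard freeze-out condition [14],

$$
g_Xh(y_f)\simeq y_f^2/\lambda=y_f\,n_\infty ,\tag{28}
$$

gives $y_f\sim\ln\lambda$. Choose $y_0=2\ln\lambda$, with $m_H$ raised accordingly. Take $F/M=\lambda^{-1/3}$ and $F/f$ a large multiple of $L$. Conditions (a)–(c) then hold at large $\lambda$, and Eq. (12) is $\mathcal O(\lambda^{-2/3})$ up to logarithms. Relativistic equilibrium therefore implies no minimum $\Delta N_{\rm eff}$, however many dark states take part.

### D. A Benchmark with the Observed Abundance

If $\chi$ is all of the DM, then $n_\infty=20.3\ {\rm eV}/m_\chi$ and $\lambda$ is no longer free. We couple $\chi$ to the eigenstate $\nu_3$, so that $g=g_X=2$, and choose

$$
m_\chi=150\ {\rm keV},\quad T_*=600\ {\rm keV},\quad y_0=12,\quad F=M/100,\quad f=M/6000 .\tag{29}
$$

Then $n_\infty=1.35\times10^{-4}$, and Eq. (28) gives $y_f\simeq10.5$ and $\lambda\simeq7.8\times10^4$. This corresponds to $\sigma_0\simeq3\times10^{-26}\ {\rm cm^3/s}$ and $G\simeq1.2\ {\rm GeV}^{-2}$. A 30 MeV pseudoscalar with couplings of about 1 to $\chi$ and $10^{-3}$ to $\nu_3$ supplies this value. To allow for the accuracy of Eq. (28), we use $10\le y_f\le11$, which implies $\lambda\gtrsim7.4\times10^4$.

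The other constants are $A<4$, $\theta_0=0.67$, $L=3.87$, $h(12)=1.9\times10^{-4}$ and $\ln y_{\rm rec}=13.6$. The conditions hold as follows.

- (a) The field enters the slope with $\dot\phi/fH\simeq60$ and reaches $t_*$ within 0.025 e-folds. Hence $p\ge55$ and $\tau\le1.27$.
- (b) We have $\rho_\phi(t_*)\sim10^{-4}\,T_*^4$. Afterwards, Eq. (22) limits the field to $0.9\,\bar T^4$, on top of a standard density of at most $4.3\,\bar T^4$. Hence $H<1.1\,\bar H$.
- (c) We have $Ay_0^3/\lambda<0.094<2/9$ and $y_f\le11$.

The three terms of Eq. (13) give $Q<0.002+0.014+0.019=0.035$. Equation (12) becomes

$$
\Delta N_{\rm eff}<0.176\,(0.0352+0.021)+0.0017<0.012 .\tag{30}
$$

Finally, we confirm that relativistic equilibrium is reached. The crossing ends at $\bar T\ge554$ keV, where $\theta>\theta_0$ implies $x<0.41$. Equation (16) gives $d|\delta|/dt\le n_e(|b|-\gamma|\delta|)$, with $\gamma n_e>2\times10^5H$ and $|b|/\gamma<3\times10^{-6}$. Within $10^{-4}$ Hubble times, $n$ therefore equals $n_e$ to one part in $10^5$. Equation (17) then gives $\theta\simeq0.79$, or $T\simeq3m_\chi$. At this point $\chi$ is about as abundant as $\nu_3$.

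## VI. Signals and Constraints

This section contains estimates, which are not part of the derivation of Eq. (12).

### A. CMB

Weak interactions slightly reheat the cooled $\nu_3$. The power per unit volume is [15]

$$
\kappa\,\frac{G_F^2}{\pi^5}\Big[32(\bar T^9-T^9)+56\,\bar T^4T^4(\bar T-T)\Big],
$$

with $\kappa\simeq0.54$ for transfer from $e^\pm$ and $\kappa=2$ for transfer from the other neutrinos. For $T=0.79\,\bar T$ below 600 keV, these deliver 0.002 and 0.008 units of $N_{\rm eff}$.

The later annihilation of $\chi$ amplifies both by $2^{1/3}$. The second contribution was taken from other neutrinos, so only its amplification counts. The net addition is about 0.005, and it scales as $T_*^3$. The total stays below 0.02, less than the projected $1\sigma$ sensitivity of 0.027 on which the test proposed in Ref. [3] relies.

### B. Nucleosynthesis

The crossing itself conserves energy. Afterwards $N_{\rm eff}$ falls as the scalar's kinetic energy redshifts, and it recovers when $\chi$ annihilates. The signature is thus a temporary deficit of radiation. The second law limits the deficit to a fraction $1-2^{-1/3}$ of one species, so $N_{\rm eff}\gtrsim2.83$ throughout.

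Holding $N_{\rm eff}$ at this extreme value overstates the effect. The scalings $Y_p\propto N_{\rm eff}^{0.163}$ and ${\rm D/H}\propto N_{\rm eff}^{0.405}$ [16] would then lower the helium fraction from 0.2467 to 0.2439, compared with the measured $0.2458\pm0.0013$. Deuterium would fall by 3%, about its theoretical uncertainty.

Cooling $\nu_3$ has little effect on neutron–proton conversion, because its electron content is only 2%. Reference [17] finds essentially no constraint on such cooling below 2 MeV. A flavor-universal coupling would instead require $T_*\lesssim100$–$200$ keV.

### C. Structure Formation

The momentum relaxation rate of $\chi$ is $26880\,\lambda H/y^6$ (Appendix A). Kinetic decoupling therefore occurs at $y\simeq36$, a photon temperature of 6 keV. The free-streaming and acoustic estimates of Ref. [3] then give a minimum halo mass near $2\times10^6M_\odot$, below the limits of $10^8$–$10^9M_\odot$ used there.

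The late-time rms velocity is $\sqrt{3\times36}\,\bar T/m_\chi\simeq\bar T/(14\ {\rm keV})$. A thermal warm relic at the Lyman-$\alpha$ limit of 5.7 keV [18] has $\bar T/(13\ {\rm keV})$. The benchmark thus lies just on the allowed side, and improved small-scale measurements can test it.

### D. Tuning and Other Limitations

The main cost is the flatness of $V$. The zero-point energy $m_H^4/32\pi^2$ exceeds $V$ on the slope by about nine orders of magnitude, before cutoff-dependent terms are included. We have assumed that it cancels. Symmetry protection of varying DM masses has been studied [19], but we have not constructed it for a variation this large. The benchmark also needs its coupling aligned with $\nu_3$ to better than $10^{-4}$, so that the other eigenstates stay out of equilibrium.

Equation (12) concerns homogeneous solutions. Long-wavelength perturbations shift the local crossing time, so we expect them to grow with $\dot\phi$ by a factor of order $10^2$ and remain linear. We have not computed their spectrum, run a nuclear reaction network, or studied the mediator in supernovae.

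## VII. Summary and Conclusions

Delayed equilibration reduces the heating of neutrinos by a light thermal relic from $r^{4/3}$ to $r^{1/3}$. We have shown that reversible equilibration reduces it to unity, the smallest value allowed by Eq. (3). Under the assumptions of Sec. III, any improvement requires a mass that falls faster than $1/a$. A rolling scalar with a tuned potential suffices, with corrections bounded by Eq. (12).

At the coupling fixed by the DM abundance, a 150 keV Majorana fermion can reach relativistic equilibrium with neutrinos and leave $\Delta N_{\rm eff}<0.012$, plus an estimated 0.005 from weak interactions. The total is an order of magnitude below the previous floor of 0.18, and the relic neutrino abundance remains standard. A null measurement of $\Delta N_{\rm eff}$ at projected sensitivities would therefore not exclude such relics.

## Appendix: Model Details

### A. Cross Sections

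For each participating eigenstate, Eq. (4) gives a spin-averaged squared amplitude $G^2s^2$ for annihilation. Including the factor $1/2$ for identical neutrinos, $\sigma v=G^2s^2/(64\pi E_1E_2)$. Averaging over directions and summing over the $g/2$ eigenstates,

$$
\sigma v=\frac{gG^2}{32\pi}\left[\frac{(m^2+E_1E_2)^2}{E_1E_2}+\frac{k_1^2k_2^2}{3E_1E_2}\right],
$$

where $k_{1,2}$ are the momenta. The first term in brackets is at least $4m^2$, which proves Eq. (5).

The thermal average follows from $\langle m/E\rangle=u$, $\langle E\rangle=3T+mu$, $\langle k^2/E\rangle=3T$ and $u'=u^2+3u/x-1$:

$$
\langle\sigma v\rangle=\frac{gG^2m^2}{8\pi}\left[1+\frac{6+x^2u'}{2x^2}\right].
$$

By Eq. (8), the relative correction is at most $15/4x^2$.

For elastic scattering off a neutrino of momentum $k\ll m$, crossing gives $d\sigma/dt=G^2t^2/(64\pi m^2k^2)$, where $t$ is the Mandelstam variable. The momentum relaxation rate [20] is

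$$
\frac g{6mT}\int\frac{d^3k}{(2\pi)^3}\,e^{-k/T}\int_{-4k^2}^0dt\,(-t)\frac{d\sigma}{dt}=\frac{3360\,gG^2T^8}{\pi^3m^3}.
$$

For $T=\bar T$ and $m=m_\chi$, this equals $26880\,\lambda\bar H/y^6$.

### B. Late-Time Energy of the Scalar

We assume that the field has been rolling forward since a negligibly small scale factor. The total equation of state satisfies $w\le1$, so $H(a')\le H(a)\,(a/a')^3$ for $a'<a$.

Equation (11) gives $d(a^3\dot\phi)/dt\ge4a^3V/F$. Since $V$ decreases with time,

$$
a^3\dot\phi\ge\frac{4V}F\int_0^a\frac{a'^2\,da'}{H(a')}\ge\frac{2Va^3}{3FH}.
$$

It follows that $d(1/V)/dt=4\dot\phi/FV\ge8/(3F^2H)$. A second integration gives

$$
\frac1V\ge\frac8{3F^2}\int_0^a\frac{da'}{a'H(a')^2}\ge\frac4{9F^2H^2}.
$$

Beyond the slope, therefore,

$$
\frac{d(a^6\rho_\phi)}{d\ln a}=6a^6V\le\frac{27}2F^2H^2a^6 .
$$

In the late universe of radiation and matter, $a^4H^2$ is non-decreasing. Apart from a term that decays as $a^{-6}$, we obtain

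$$
\rho_\phi\le\frac{27}4F^2H^2=\frac94\,\frac{F^2}{M^2}\,\rho_{\rm tot}.
$$

For $H=\bar H$, this is at most $17F^2/M^2$ units of $N_{\rm eff}$. For the benchmark it is below $2.3\times10^{-4}$ of the total density, including during matter domination. The decaying term contains the extracted work. It contributes of order $(\bar T/T_*)^2$ to $N_{\rm eff}$, which is below $10^{-11}$ at matter–radiation equality.
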